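\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Local and global stability in Mackey--Glass type equations:\\ sharp thresholds and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was conjectured that local stability implies global stability for the equation $x'(t)=-x(t)+\zeta f(x(t-h))$, $f'(0)=-1$, when $f$ has a negative Schwarzian derivative and $xf(x)<0$ for $x\ne0$. We prove this for each fixed $f$ when $\zeta-1$ is small, so that the global stability threshold is exactly the Hopf delay $h\sim\pi/\sqrt{2(\zeta-1)}$. We also show that the conjecture is false: there are explicit counterexamples for every $\zeta\in(1,9/8]$. The threshold that is valid for all $f$ simultaneously is only $\ln\bigl(2/(\zeta-1)^2\bigr)+O(\zeta-1)$.
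\end{abstract}

\section{Introduction and main results}

We study the Mackey--Glass type equation
\begin{equation}\label{eq}
x'(t)=-x(t)+\zeta f(x(t-h)),\qquad \zeta>0,\quad h>0,
\end{equation}
where $f\in C^3(\R,\R)$ is subject to the hypotheses \textbf{(H)} of Liz, Trofimchuk and Trofimchuk \cite{src}:

\smallskip
\textbf{(H1)} $f'(0)=-1$, and $xf(x)<0$ whenever $x\ne0$.

\textbf{(H2)} $\inf f>-\infty$, and $f$ has either no critical point or a single one, $x^*$, which is a local extremum.

\textbf{(H3)} $Sf=f'''/f'-\frac32(f''/f')^2$ is negative wherever $f'\neq0$.

\smallskip
We call (\ref{eq}) \emph{globally stable} if its zero solution is stable and attracts all solutions. Our subject is the conjecture \textbf{(C)}: \emph{under \textbf{(H)}, local asymptotic stability of zero implies global stability}. It is discussed in \cite{src} and appears in \cite[Section 2.2]{ltt}. It extends a conjecture of Smith on Nicholson's equation \cite{sm}.

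For $\zeta\le1$, Eq.~(\ref{eq}) is globally stable for every delay \cite{gyt}. From now on $\delta=\zeta-1>0$. The local problem is classical.

\begin{prop}[\cite{hl}]\label{P1}
The zero solution of (\ref{eq}) is locally exponentially stable for $h<h_0(\zeta)$ and unstable for $h>h_0(\zeta)$, where
\[
h_0(\zeta)=\frac{\arccos(-1/\zeta)}{\sqrt{\zeta^2-1}}.
\]
\end{prop}

Note that $h_0\sim\pi/\sqrt{2\delta}$ as $\delta\to0$. As far as we know, the best global results near $\zeta=1$ are the next two.

\begin{prop}[\cite{src}]\label{P2}
For every $f$ satisfying \textbf{(H)} there are $K_f,\epsilon_f>0$ such that (\ref{eq}) is globally stable if $\delta\le\epsilon_f$ and $h<K_f\,\delta^{-1/8}$.
\end{prop}

\begin{prop}[\cite{ltt}]\label{P3}
If $e^{-h}>\zeta\ln\frac{\zeta^2+\zeta}{\zeta^2+1}$, then (\ref{eq}) is globally stable for every $f$ satisfying \textbf{(H)}.
\end{prop}

For small $\delta$, the last condition reads $h<\ln(2/\delta)+o(1)$. The authors of \cite{src} asked whether the exponent $-1/8$ can be improved to $-1/2$, whether the constants can be made explicit, and whether they can be made independent of $f$.

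There has been evidence on both sides of \textbf{(C)}. In the limit case without the term $-x(t)$, Wright's conjecture is now a theorem \cite{bckn,bj}, the $37/24$ criterion holds for all decreasing $f$ with $Sf<0$ \cite{dhkt}, and $Sf<0$ excludes subcritical Hopf bifurcations \cite{br}. On the other hand, Jim\'enez L\'opez and Parre\~no \cite{jp} disproved the discrete analogue of \textbf{(C)} by means of a subcritical Neimark--Sacker bifurcation.

To state our first result, choose $\rho>0$ and $\gamma\in(0,1]$ such that
\begin{equation}\label{S}
\rho\,|f''(0)|\le1,\qquad \rho^2Sf(x)\le-\gamma\quad\text{for }|x|\le\rho,\ x\ne x^*.
\end{equation}
This is possible for every $f$ satisfying \textbf{(H)}.

\begin{thm}\label{T1}
There is an absolute constant $c_0>0$ with the following property. If $f$ satisfies \textbf{(H)} and (\ref{S}), and $0<\zeta-1\le c_0\gamma$, then (\ref{eq}) is globally stable if and only if $h\le h_0(\zeta)$.
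\end{thm}

Thus, for each $f$, conjecture \textbf{(C)} holds near $\zeta=1$, and the critical delay is included. The dependence on $f$ cannot be removed. For $0<\eps<1$, put
\begin{equation}\label{fe}
f_\eps(x)=\frac{\sqrt{(1+x)^2-4\eps x}-(1+x)}{2\eps}.
\end{equation}

\begin{thm}\label{T2}
The function $f_\eps$ is analytic, strictly decreasing and satisfies \textbf{(H)}. If
\[
\zeta>1,\qquad h\ge\ln\frac{2\zeta^2}{(\zeta-1)^2},\qquad \eps<e^{-8h},
\]
then (\ref{eq}) with $f=f_\eps$ has a nonconstant periodic solution. For $1<\zeta\le9/8$ we have $\ln\bigl(2\zeta^2/(\zeta-1)^2\bigr)<h_0(\zeta)$. Hence \textbf{(C)} is false for each such $\zeta$.
\end{thm}

For instance, one can take $\zeta=1.1$, $h=5.5$, $\eps=10^{-20}$; here $h_0(\zeta)>5.9$. The next result shows that the bound on $h$ in Theorem \ref{T2} is sharp, down to the constant term.

\begin{thm}\label{T3}
There is an absolute constant $\delta_*>0$ such that, if
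\[
0<\zeta-1\le\delta_*,\qquad h\le\ln\frac{2}{(\zeta-1)^2},
\]
then (\ref{eq}) is globally stable for every $f$ satisfying \textbf{(H)}.
\end{thm}

\begin{rem}
The bounds on $h$ in Theorems \ref{T2} and \ref{T3} differ by $2\ln\zeta=O(\delta)$, and they are asymptotically twice the bound of Proposition \ref{P3}. In the coordinates $\mu=1/\zeta$, $\nu=e^{-h}/\zeta$ of \cite{src}, and near $\mu=1$, the boundary of the domain where global stability holds for all $f$ lies between the curves $\nu=\mu(1-\mu)^2/2$ and $\nu=(1-\mu)^2/(2\mu)$.
\end{rem}

For delays well below $h_0$, Theorem \ref{T1} follows from a statement with explicit constants.

\begin{thm}\label{T4}
If $f$ satisfies \textbf{(H)} and (\ref{S}), $0<\delta\le\gamma/40$ and $h+1\le(40\delta)^{-1/2}$, then (\ref{eq}) is globally stable.
\end{thm}

Section 2 constructs a Lyapunov functional and proves Theorem \ref{T4}. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4. Section 5 discusses the optimality of Theorem \ref{T1}, Nicholson's equation, and what remains open. We borrow three ideas: the comparison of $f$ with a rational function \cite{lprtt,ltt}, Wright's device of estimating a solution backwards and then forwards from a zero \cite{wr}, and Popov's frequency multiplier \cite{pop}.

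\section{Proof of Theorem \ref{T4}}

A \emph{complete solution} is a bounded solution defined on $\R$. It satisfies
\begin{equation}\label{int}
x(t)=\zeta\int_{-\infty}^te^{s-t}f(x(s-h))\,ds.
\end{equation}
By \textbf{(H1)} and \textbf{(H2)}, solutions of (\ref{eq}) are ultimately bounded, first from below and then from above, uniformly on bounded sets of initial data. So there is a compact global attractor, which is stable and consists of segments of complete solutions \cite{hale}. To prove global stability, it therefore suffices to show that every complete solution vanishes. By (\ref{int}), this is true for complete solutions that do not change sign.

Replacing $f(x)$ by $-f(-x)$ if necessary, we assume that $b:=f''(0)/2\ge0$; the condition $\inf f>-\infty$ is not used again. When (\ref{S}) is assumed, we also rescale $x$ so that $\rho=1$, and then $b\le1/2$. Put
\[
r(x)=-\frac{x}{1+bx},\qquad \Theta(t)=t\Bigl(1-\frac\gamma9\min\{t^2,1\}\Bigr).
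\]
The map $r$ is a decreasing involution of $\{1+bx>0\}$, and $\Theta$ is increasing. The first part of the following lemma is essentially \cite[Lemma 2.1]{lprtt}.

\begin{lem}\label{L1}
We have $1+bf>0$, and $\varphi(x):=r(f(x))$ lies between $0$ and $x$. In particular, $f(x)$ lies between $0$ and $r(x)$ whenever $1+bx>0$. Under (\ref{S}) with $\rho=1$, we also have $|\varphi(x)|\le\Theta(|x|)$.
\end{lem}

\begin{proof}
Let $U\ni0$ be the maximal interval on which $f'<0$. Outside $U$, $|f|$ decreases as $|x|$ grows, so it is enough to prove the bounds on $U$. There $u=|f'|^{-1/2}$ satisfies $u''=-\frac12(Sf)u>0$, $u(0)=1$, $u'(0)=b$. Hence $u\ge1+bx$, and $|f(x)|\le x/(1+bx)$ for $x>0$. This gives $1+bf>0$.

Next, $S\varphi=Sf$, $\varphi'(0)=1$ and $\varphi''(0)=0$. So $w=(\varphi')^{-1/2}$ satisfies the same equation as $u$, with $w(0)=1$, $w'(0)=0$. Thus $w\ge1$, that is, $0<\varphi'\le1$ on $U$. Under (\ref{S}) we get $w\ge1+\frac\gamma4\min\{x^2,1\}$, so $\varphi'\le1-\frac\gamma3\min\{x^2,1\}$. Integration completes the proof.
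\end{proof}

\begin{lem}\label{L2}
If (\ref{S}) holds with $\rho=1$ and $\delta\le\gamma/40$, then every complete solution satisfies $\sup|x|\le5\sqrt{\delta/\gamma}$.
\end{lem}

\begin{proof}
We may assume that $M=\sup x$ and $m=-\inf x$ are positive. Since $-1/f=1/\varphi+b$, Lemma \ref{L1} and (\ref{int}) give
\[
\frac\zeta m\ge\frac1{\Theta(M)}+b,\qquad \frac\zeta M\ge\frac1{\Theta(m)}-b.
\]
Let $a=\min\{m,M\}$. Adding these inequalities and using $t/\Theta(t)\ge1+\frac\gamma9\min\{t^2,1\}$, we get $\delta\ge\frac\gamma9\min\{a^2,1\}$. Hence $a\le3\sqrt{\delta/\gamma}<1/2$. If $a=M$, the first inequality gives $m\le\zeta a$. If $a=m$, the second gives $M\le\frac43\zeta a$.
\end{proof}

An \emph{arc} of a complete solution $x$ is a maximal open interval $J$ on which $x<0$. By (\ref{int}), its left endpoint $z$ is finite. Since $x'+x>0$ for $t\in J$, $t>z+h$, we have
\begin{equation}\label{tail}
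|x(t)|\le|x(z+h)|\,e^{z+h-t},\qquad t\in J,\ t\ge z+h.
\end{equation}
Write $x_\pm=\max\{\pm x,0\}$, $y=1+bx$ and $m_J=\inf_Jy$. If $\inf y>0$, define
\[
G=\frac{5\delta\,x_-^2}{y^2},\qquad
D=\begin{cases}\zeta^2(x')^2(y+\delta)^{-3}&\text{if }x<0\text{ and }x'<0,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{L3}
Let $\delta\le1/10$, and let $x$ be a complete solution with $\inf y>0$. If
\begin{equation}\label{DG}
\int_JD\,dt\ge2\int_JG\,dt
\end{equation}
for every arc $J$, then $x\equiv0$. Moreover, (\ref{DG}) holds whenever $m_J\ge20\delta(h+1)^2$.
\end{lem}

\begin{proof}
The functions $\Phi_-(\xi)=\xi_-^2/(\zeta+b\xi)$ and $\Phi_+(\xi)=\xi_+^2/(1+b\xi_+)$ are convex and $C^1$ on $\{\zeta+b\xi>0\}$. By Lemma \ref{L1}, for $1+b\xi>0$,
\[
\Phi_-(\zeta f(\xi))\le\Phi_-(\zeta r(\xi))=\zeta\Phi_+(\xi),\qquad
\Phi_+(\zeta f(\xi))\le\zeta^2\Phi_+(r(\xi))=\frac{\zeta^2\xi_-^2}{1+b\xi}.
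\]
By convexity,
\[
\Phi_+(x+x')\ge\Phi_+(x)+\Phi_+'(x)x',\qquad \Phi_-(x+x')\ge\Phi_-(x)+\Phi_-'(x)x'+D.
\]
Here we used that, for $x<0$ and $x'<0$, the Taylor remainder of $\Phi_-$ equals $\zeta^2(x')^2(y+\delta)^{-2}(y+\delta+bx')^{-1}$. Since $x+x'=\zeta f(x(t-h))$, the bounded function
\[
V(t)=\Phi_-(x(t))+\zeta\Phi_+(x(t))+\int_{t-h}^t\Bigl(\zeta\Phi_+(x)+\frac{\zeta^3x_-^2}{y}\Bigr)ds
\]
satisfies
\[
V'\le x_-^2\Bigl(\frac{\zeta^3}y-\frac1{y+\delta}\Bigr)-D\le(\zeta^4-1)\frac{x_-^2}{y^2}-D\le G-D.
\]
So $V$ does not increase outside the arcs, and by (\ref{DG}) it drops by at least $\int_JG$ across each arc $J$. Hence $G\in L^1(\R)$. As $x$ is Lipschitz, $x_-\to0$ at $\pm\infty$, and then $x_+\to0$ at $\pm\infty$ by (\ref{int}). Therefore $V(\pm\infty)=0$, which forces $G\equiv0$. Thus $x\ge0$, and so $x\equiv0$.

For the last assertion, let $a=\max_J|x|$. By (\ref{tail}), it is attained at some $t_1\le z+h$, and $\int_JG\le5\delta(h+1)a^2/m_J^2$. On the other hand,
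\[
\int_z^{t_1}\sqrt D\,dt\ge\zeta\int_{-a}^0\frac{d\xi}{(\zeta+b\xi)^{3/2}}\ge\frac a{\sqrt{m_J+\delta}}\ge\frac{a}{\sqrt{2m_J}}.
\]
The Cauchy--Schwarz inequality gives $\int_JD\ge a^2/(2hm_J)$, and (\ref{DG}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{L2}, every complete solution has $|x|<1$. Thus $y\ge1/2\ge20\delta(h+1)^2$, and Lemma \ref{L3} applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section, $C$ denotes absolute constants. Define $\omega,\lambda>0$ by
\[
\omega h+\arctan\omega=\pi,\qquad\lambda=\sqrt{1+\omega^2}.
\]
Then $h\le h_0(\zeta)$ if and only if $\zeta\le\lambda$. The function $Z(s)=(1+is)e^{ish}+\lambda$ vanishes at $s=\pm\omega$.

\begin{lem}\label{L4}
There is an absolute $\omega_1>0$ such that, for each $\omega\le\omega_1$, some $k\in(0,1)$ satisfies
\[
s^2-\omega^2+k\omega s\operatorname{Im}Z(s)+C\omega^2|Z(s)|^2\ge\tfrac14(|s|-\omega)^2,\qquad s\in\R.
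\]
\end{lem}

\begin{proof}
Both sides are even, so let $s=\omega\tau$ with $\tau\ge0$, and put $g(\tau)=Z(\omega\tau)$. We have $g(1)=0$, and $g\to1+e^{i\pi\tau}$ in $C^2[0,2]$ as $\omega\to0$. Take $k=-2/\operatorname{Im}g'(1)$, which tends to $2/\pi$. Then
\[
Q(\tau)=\tau^2-1+k\tau\operatorname{Im}g(\tau)
\]
satisfies $Q(1)=Q'(1)=0$, so $Q\ge-C(\tau-1)^2$ on $[0,2]$. On this interval $|1+e^{i\pi\tau}|\ge2|\tau-1|$, and hence $|g|\ge|\tau-1|$ for small $\omega$. This proves the inequality for $\tau\le2$. For $\tau\ge2$, $k\le0.7$ and $\omega\le0.1$, we have $Q\ge\tau^2-1-k\tau(1+\omega\tau)\ge\tau^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The condition $h\le h_0$ is necessary by Proposition \ref{P1}. Assume that it holds, and let $x$ be a complete solution. By Theorem \ref{T4}, we may suppose that $h+1>(40\delta)^{-1/2}$. Since $\omega<\pi/h$, this fact and Lemma \ref{L2} give
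\begin{equation}\label{small}
\omega^2\le Cc_0\gamma,\qquad A:=\sup|x|\le5\sqrt{c_0}.
\end{equation}
Both quantities are small when $c_0$ is small.

\emph{Step 1: localization.} Let $I$ be a compact interval and $v=\eta x$. Here $\eta$ is a smooth cutoff with $0\le\eta\le1$ and $|\eta'|\le2$, equal to $1$ on $I$ and to $0$ at distance more than $1$ from $I$. Then $|v|+|v'|\le CA$. Let $\beta$ be the supremum of $|x|+|x'|$ over the points within distance $2h+1$ of $\partial I$. The equation
\begin{equation}\label{loc}
(v+v')(t+h)=\zeta f(v(t))
\end{equation}
holds except within distance $h+1$ of $\partial I$, where both sides are $O(\beta)$. Below, integrals are over $\R$, and the constants in $O(\beta^2)$ may depend on $h$ but not on $I$.

Since $\zeta\le\lambda$, Lemma \ref{L1} allows us to write $\zeta f(v)=\lambda r(\chi)$, with $\chi=\chi(t)$ between $0$ and $\varphi(v)$. Put $d=v^2-\chi^2$. Then
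\begin{equation}\label{d}
d\ge\frac\gamma9v^4,\qquad d\ge(v-\chi)^2,\qquad
(\zeta f(v)+\lambda v)^2=\lambda^2\Bigl(v-\chi+\frac{b\chi^2}{1+b\chi}\Bigr)^2\le\frac C\gamma\,d.
\end{equation}

\emph{Step 2: a lower bound for $\int((v')^2-\omega^2v^2)$.} Let $\hat v$ be the unitary Fourier transform of $v$, and put $\mathcal E=\int(|s|-\omega)^2|\hat v|^2ds$. By Plancherel's theorem, (\ref{loc}), (\ref{d}) and the identity $\int v'f(v)=0$,
\begin{gather*}
\int s\operatorname{Im}Z(s)\,|\hat v|^2ds=\int v'(t)\,(v+v')(t+h)\,dt=O(\beta^2),\\
\int|Z|^2|\hat v|^2ds=\int\bigl((v+v')(t+h)+\lambda v(t)\bigr)^2dt\le\frac C\gamma\int d+O(\beta^2).
\end{gather*}
So Lemma \ref{L4} yields
\begin{equation}\label{lower}
\int\bigl((v')^2-\omega^2v^2\bigr)\ge\frac{\mathcal E}4-\frac{C\omega^2}\gamma\int d-O(\beta^2).
\end{equation}

\emph{Step 3: an upper bound.} The function $\Phi(\xi)=\xi^2/(1+b\xi)$ is invariant under $r$. More precisely,
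\[
\Psi(\xi):=\Phi(\lambda r(\xi))=\frac{\lambda^2\Phi(\xi)}{1-(\lambda-1)b\xi}.
\]
For $|\xi|\le A$, this gives $\Psi'(\xi)/\xi\ge1$ and $\Psi(\xi)\le\Phi(\xi)+\omega^2(\xi^2+\alpha\xi^3+C\xi^4)$, where $\alpha$ is a constant with $|\alpha|\le C$. Hence
\[
\Phi(\zeta f(v))=\Psi(\chi)\le\Psi(v)-\frac d2\le\Phi(v)+\omega^2(v^2+\alpha v^3+Cv^4)-\frac d2.
\]
On the other hand, from $\ln(1+t)\le t$ and $e^{-t}\ge1-t$ we get
\[
\Phi(v+v')-\Phi(v)-\Phi'(v)v'=\frac{(v')^2}{(1+bv)^2(1+bv+bv')}\ge(v')^2(1-3bv-bv').
\]
By (\ref{loc}), $\int\Phi(v+v')=\int\Phi(\zeta f(v))+O(\beta^2)$. Also $\int\Phi'(v)v'=0$. Therefore
\begin{equation}\label{upper}
\int\bigl((v')^2-\omega^2v^2\bigr)\le-\frac12\int d+C\omega^2\int v^4+C\mathcal C+O(\beta^2),
\end{equation}
where $\mathcal C=\omega^2\bigl|\int v^3\bigr|+\bigl|\int v(v')^2\bigr|+\bigl|\int(v')^3\bigr|$.

\emph{Step 4: the cubic terms.} Put $P=\pi/\omega$ and
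\[
R_1(t)=v'(t)-\omega v(t+P/2),\qquad R_2(t)=\omega\bigl(v(t)+v(t+P)\bigr).
\]
The corresponding Fourier multipliers, $is-\omega e^{isP/2}$ and $\omega(1+e^{isP})$, vanish at $\pm\omega$ and have Lipschitz constant at most $\pi$. Hence $\|R_j\|_2^2\le\pi^2\mathcal E$.

If $v_1,v_2,v_3$ are translates of $v$ and $w_j=v_j(\cdot+P)$, then
\[
2\int v_1v_2v_3=\int\bigl[(v_1+w_1)v_2v_3-w_1(v_2+w_2)v_3+w_1w_2(v_3+w_3)\bigr].
\]
So $\omega\bigl|\int v_1v_2v_3\bigr|\le C\|v\|_4^2\,\mathcal E^{1/2}$. Now substitute $v'=\omega v(\cdot+P/2)+R_1$ in $\mathcal C$. Using the last bound, H\"older's inequality and $|R_1|\le CA$, we find
\[
\mathcal C\le C\omega\|v\|_4^2\,\mathcal E^{1/2}+CA\mathcal E.
\]

\emph{Step 5: conclusion.} Combining this with (\ref{d}), (\ref{lower}), (\ref{upper}) and Young's inequality gives
\[
\Bigl(\frac18-CA\Bigr)\mathcal E+\Bigl(\frac12-\frac{C\omega^2}\gamma\Bigr)\int d\le O(\beta^2).
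\]
By (\ref{small}), both coefficients exceed $1/10$ if $c_0$ is a small absolute constant. Thus $\gamma\int_Ix^4\le O(\beta^2)$. Since $\beta$ is bounded, $x\in L^4(\R)$, and so $x$ and $x'$ tend to $0$ at $\pm\infty$. Letting $I$ exhaust $\R$, we have $\beta\to0$. Hence $x\equiv0$.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}

Throughout this section $q=e^{-h}$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $R^2=(1+x)^2-4\eps x=(x+1-2\eps)^2+4\eps(1-\eps)$. Direct computation gives
\begin{equation}\label{Sfe}
f_\eps'<0,\quad f_\eps(0)=0,\quad f_\eps'(0)=-1,\quad f_\eps''(0)=2(1-\eps),\quad Sf_\eps=-\frac{6\eps(1-\eps)}{R^4}.
\end{equation}
Moreover, $w=f_\eps(x)$ satisfies $w>-1$ and $x=-w(1+\eps w)/(1+w)$. So \textbf{(H)} holds, and
\begin{equation}\label{febd}
f_\eps(x)\le-\frac x{1+x}\ \text{ for }x\ge0,\qquad f_\eps(x)\ge\eps^{-1/2}\ \text{ for }x\le-1.
\end{equation}
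Consider the closed, bounded, convex set
\[
\mathcal K=\bigl\{\psi\in C[-h,0]:\ e^{-s}-1\le\psi(s)\le\zeta(e^{-s}-1)\text{ for all }s\bigr\},
\]
and let $x$ be the solution with initial function $\psi\in\mathcal K$. Since $f_\eps>-1$, the function $e^t(x(t)+\zeta)$ is positive and increasing for $t\ge0$.

For $t\in[0,h]$, (\ref{febd}) gives $f_\eps(x(t-h))\le qe^t-1$. Put $u=e^t$ and $u_0=\delta/(\zeta q)$. As $q\le\delta^2/(2\zeta^2)$, we have $2<u_0<e^h$ and
\[
e^t(1+x(t))\le\zeta-\delta u+\frac{\zeta q}2(u^2-1)\le\frac{\zeta q}2\bigl((u-u_0)^2-1\bigr).
\]
Thus $x\le-1$ on $[\ln(u_0-1),\ln u_0]$. By (\ref{febd}), at the time $t_*=h+\ln u_0$ we then have
\[
x(t_*)+\zeta\ge\zeta\eps^{-1/2}/u_0>\zeta e^{3h}.
\]
Consequently $x>0$ on $[t_*,t_*+3h]$.

Let $z\le\infty$ be the first zero of $x$ after $t_*$. Then $x'<-x$ on $[t_*+h,z)$. Take a finite $t\in[t_*+3h,z]$ and put $\xi=x(t-h)$. On $[t-h,t]$ we have $x'+x\le-\zeta\xi/(1+\xi)$, so
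\[
0\le e^hx(t)\le\xi-(e^h-1)\frac{\zeta\xi}{1+\xi}.
\]
Since $e^h\ge\zeta/\delta$, this yields $\xi\ge1/\delta$. Therefore $z$ is finite, because otherwise $x\to0$. Taking $t=z$, we get $-\zeta\le x'+x\le-1$ on $[z-h,z]$. Integrating backwards from $z$ shows that $x(z+\cdot)\in\mathcal K$.

The map $\psi\mapsto x(z+\cdot)$ is continuous because $x'(z)\le-1$, and its image is uniformly Lipschitz. By Schauder's theorem it has a fixed point. This gives a periodic solution with $\min x\le-1$ and $\max x>0$.

Finally, let $\omega=\sqrt{\zeta^2-1}$. Then $h_0=(\pi-\arctan\omega)/\omega>\pi/\omega-1$. The function
\[
\Delta(\zeta)=\pi/\omega-1-\ln(2\zeta^2/\delta^2)
\]
decreases wherever $2\omega(\zeta+1)<\pi\zeta^2$, and this includes $(1,9/8]$. It remains to note that $\Delta(9/8)=8\pi/\sqrt{17}-1-\ln162>6.095-1-5.088>0$.
\end{proof}

We turn to Theorem \ref{T3}. Let $\delta$ be small, let $q\ge\delta^2/2$, and let $x$ be a complete solution. Then $20\delta(h+1)^2<1/12$. If $b=0$, then $y\equiv1$ and Lemma \ref{L3} gives $x\equiv0$. So we may rescale $x$ and assume that $b=1$, $y=1+x$. Put
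\[
\overline y=\max\{y,1\},\qquad\underline y=\min\{y,1\},\qquad T=\ln(2/\delta).
\]

By Lemma \ref{L1}, $y'+y\ge\zeta/\overline y(t-h)-\delta$. In particular, $e^t(y+\delta)$ increases. Hence, if $z$ is the left endpoint of an arc $J$, then $\overline y(t)\le\zeta e^{z-t}$ for $t\le z$. So
\[
p(s):=\frac{\zeta}{\overline y(z+s-h)}-qe^s\ge0,\qquad0\le s\le h,
\]
and integrating forwards from $z$ gives
\begin{equation}\label{prof}
y(z+t)\ge\Bigl(\zeta-\frac q2\Bigr)e^{-t}+\frac q2e^t-\delta+e^{-t}\int_0^te^sp(s)\,ds,\qquad0\le t\le h.
\end{equation}
In particular, $y(z+h)\ge1/3$. Moreover, the sum of the first three terms on the right increases with $q$, so it is at least $(\zeta-\delta^2/4)e^{-t}+\delta^2e^t/4-\delta$. Call $c=z+T$ the \emph{centre} of $J$. Using also (\ref{tail}), we obtain, for $t\in J$,
\begin{equation}\label{cosh}
y(t)\ge\frac{\delta^2}3,\qquad
y(t)\ge\begin{cases}\delta\bigl(\cosh(t-c)-1\bigr)&\text{if }t\le z+h,\\ 1/3&\text{if }t\ge z+h.\end{cases}
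\end{equation}

The next lemma says that $y$ cannot come close to these lower bounds. The reason is that a very deep arc requires a high peak before it, and the rising front of that peak makes the last term in (\ref{prof}) too large.

\begin{lem}\label{L5}
For each $K\ge1$ there is $\delta_K>0$, depending only on $K$, such that $\inf y\ge K\delta$ whenever $\delta\le\delta_K$.
\end{lem}

\begin{proof}
Here $B$, $B'$ and $C$ denote constants depending only on $K$, and $\delta$ is small in terms of $K$. Suppose that $m=\inf y<K\delta$, and put $L=\sqrt{\delta/m}$. By (\ref{cosh}), $K^{-1/2}\le L\le\sqrt{3/\delta}$.

\emph{Step 1: an integral inequality.} Choose $t_0$ with $y(t_0)\le2m$, and translate time so that the arc containing $t_0$ starts at $0$. By (\ref{cosh}), $t_0<h$ and $|t_0-T|\le C$. Then (\ref{prof}) gives
\[
q\le C\delta^2,\qquad\int_0^{t_0}e^sp(s)\,ds\le2me^{t_0}\le CL^{-2}.
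\]
Put $Y(\sigma)=\delta\,\overline y(\sigma+T-h)$. For $s=T+\sigma$ we have $e^sp(s)=2e^\sigma\bigl(\zeta/Y(\sigma)-2qe^\sigma/\delta^2\bigr)$. Since $p\ge0$, there is $B$ such that
\begin{equation}\label{exc}
\int_{-T}^{-B}e^\sigma\Bigl(\frac1{Y(\sigma)}-Be^\sigma\Bigr)_+d\sigma\le\frac B{L^2}.
\end{equation}

\emph{Step 2: an upper bound for $Y$.} Call an arc \emph{deep} if $y<\delta^{9/10}$ at one of its points. By (\ref{cosh}), such a point is within $T/10+C$ of the centre. So deep arcs have length at least $4T/5$, and their centres $c_j$ are at least $4T/5$ apart. Again by (\ref{cosh}),
\[
\frac\delta{\underline y(t)}\le\delta^{1/10}+\sum_j\kappa(t-c_j),\qquad\kappa(s)=\min\Bigl\{L^2,\frac1{\cosh s-1}\Bigr\}.
\]
Lemma \ref{L1} gives $y'+y\le\zeta/\underline y(t-h)$. Integrating from $-\infty$, we obtain
\[
Y(\sigma)\le2\delta^{1/10}+2\sum_jW(\sigma-\sigma_j),\qquad W(u)=\int_{-\infty}^ue^{s-u}\kappa(s)\,ds,
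\]
where $\sigma_j=c_j+2h-T$. We have $\kappa(s)\le Ce^{-|s|}$ for $|s|\ge1$, and $\int_{-1}^1\kappa\le CL$. Hence
\begin{equation}\label{W}
W(u)\le Ce^u\ \text{ for }u\le-1,\qquad W(u)\le C(L+|u|)e^{-u}\ \text{ for }u\ge-1.
\end{equation}
The interval $(\sigma-7T/10,\sigma+T/10)$ contains at most one $\sigma_j$. By (\ref{W}), all the others together contribute at most $C(L+T)\delta^{7/10}+C\delta^{1/10}\le C\delta^{1/10}$. Thus
\begin{equation}\label{one}
Y(\sigma)\le C\delta^{1/10}+2W(\sigma-\sigma_j),
\end{equation}
where $\sigma_j$ is the point in that interval, and the last term is absent if there is none.

\emph{Step 3: the contradiction.} Since $L^{-2}\le K$, (\ref{exc}) provides $\bar\sigma\in[-B-1,-B]$ with $Y(\bar\sigma)\ge1/C$. By (\ref{one}), one of the $\sigma_j$, say $\sigma_0$, satisfies $W(\bar\sigma-\sigma_0)\ge1/C$. It follows from (\ref{W}) that
\[
\frac1{CL}\le e^{\sigma_0}\le C.
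\]
In particular, $\sigma_0\ge-T/2-C$. So for a sufficiently large $B'$, the interval $[\sigma_0-T/20,\sigma_0-B']$ lies in $[-T,-B]$. On this interval, (\ref{W}) and (\ref{one}) give $Y(\sigma)\le Ce^{\sigma-\sigma_0}$. After enlarging $B'$, the integrand in (\ref{exc}) is there at least
\[
e^{\sigma_0}\bigl(C^{-1}-Be^{\sigma_0-2B'}\bigr)\ge\frac{e^{\sigma_0}}{2C}.
\]
Therefore (\ref{exc}) implies $T/20-B'\le C/L\le C\sqrt K$. This is false for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{L3}, it suffices to verify (\ref{DG}) for arcs with $m:=m_J<20\delta(h+1)^2<1/12$. By Lemma \ref{L5}, we can assume that $m\ge K\delta$, where $K$ is a large absolute constant. Define $\ell>1$ by $\cosh\ell-1=4m/\delta$. Then $\ell\le\ln(10m/\delta)$.

By (\ref{cosh}), all points of $J$ at which $y\le4m$ lie in $[c-\ell,c+\ell]$. So $y$ descends from $4m$ to $m$ in time at most $2\ell$. As $y+\delta\le2y$, the Cauchy--Schwarz inequality gives
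\[
\int_JD\ge\frac1{2\ell}\Bigl(\int_m^{4m}\frac{d\xi}{(2\xi)^{3/2}}\Bigr)^2=\frac1{16\,\ell m}.
\]
At points $t\in J$ with $t\le z+h$ and $|t-c|\ge\ell$, (\ref{cosh}) gives $y\ge4me^{|t-c|-\ell}$. For $t\ge z+h$ we use (\ref{tail}) and $y\ge1/3$. Hence
\[
\int_JG\le5\delta\Bigl(\frac{2\ell}{m^2}+\frac1{16m^2}+2\Bigr)\le\frac{15\,\delta\ell}{m^2}.
\]
Thus (\ref{DG}) holds if $480\ln^2(10m/\delta)\le m/\delta$. This is true when $K$ is large enough.
\end{proof}

\section{Remarks and discussion}

First, the linear dependence on $\gamma$ in Theorem \ref{T1} is optimal. This follows from a second way in which \textbf{(C)} fails, analogous to the one found in \cite{jp} for difference equations. Let $f$ be smooth and $\omega=\sqrt{\zeta^2-1}$. At $h=h_0$, the simple roots $\pm i\omega$ cross the imaginary axis transversally, and there are no other imaginary roots. The standard formula for the cubic coefficient of the Hopf normal form \cite[Chapter X]{dgvw} gives
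\[
c_1=\frac{\frac12Sf(0)+b^2\Sigma}{h_0+(1+i\omega)^{-1}},\qquad
\Sigma=3-\frac{4\zeta}{1+\zeta}-\frac2{1+\zeta(1+2i\omega)(1+i\omega)^{-2}}=\frac\delta2+O(\delta^{3/2}).
\]
Take $f=f_\eps$ and $\delta=7\eps$, with $\eps$ small. By (\ref{Sfe}), the numerator of $c_1$ is $\eps/2+O(\eps^{3/2})$, so $\operatorname{Re}c_1>0$. The bifurcation is thus subcritical, and periodic solutions exist for some $h<h_0$. But $f_\eps$ satisfies (\ref{S}) with $\rho=1/2$ and $\gamma=\eps/4$. So the conclusion of Theorem \ref{T1} can fail at $\zeta-1=28\gamma$, for arbitrarily small $\gamma$.

Second, since $c_0$ is absolute, Theorem \ref{T1} also applies to models in which $f$ depends on $\zeta$. For Nicholson's equation
\[
N'(t)=-N(t)+pN(t-h)e^{-N(t-h)},
\]
the shift $x=N-\ln p$ leads to (\ref{eq}) with $\zeta=\ln p-1$ and $\zeta f(x)=(x+\ln p)e^{-x}-\ln p$. For small $\delta>0$, every positive solution eventually has $|x|<1$, by the attracting interval of \cite{rw}. On $[-1,1]$ we have $f'<0$ and $Sf\le-1/3$, while $f''(0)=1-1/\zeta$. Our proof uses $f$ only on an interval containing the range of the complete solution, so it applies with $\rho=1$, $\gamma=1/3$. Hence there is $c>0$ such that Smith's conjecture holds for $2<\ln p\le2+c$ and all delays.

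Finally, we list what is not settled here. We have not computed $c_0$ or $\delta_*$. Our counterexamples do not include the classical Mackey--Glass, Lasota--Wa\.zewska or Nicholson nonlinearities, and Smith's conjecture for larger $p$ remains open. We also do not know whether \textbf{(C)} is true for all sufficiently large $\zeta$, or in the limit case studied in \cite{lprtt,dhkt}.

\end{document}
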